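\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{proposition}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{lemma}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{exam}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rmk}[thm]{Remark}
\newcommand{\C}{\mathbb C}
\newcommand{\D}{\mathbb D}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\artanh}{artanh}

\begin{document}

\title{Localization of the Kobayashi distance without type conditions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Liu and Wang proved that the Kobayashi distances of a bounded domain $\Omega$ and of a log-type convex piece $\Omega\cap U$ differ by a bounded amount away from $\partial U$. We show that the log-type condition is needed at only one point of each complex tangential segment leading to $\partial U$. For convex $\Omega$ we remove the condition altogether and find the optimal estimate. In $\C^2$ it is $K_{\Omega\cap U}\le 2K_\Omega+C$, and the factor $2$ is best possible even for smooth domains without boundary discs. In higher dimensions no factor independent of $U$ exists. As an application we extend rough isometries continuously to a boundary point.
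\end{abstract}

\maketitle

\section{Introduction}

If a bounded planar domain is convex near a boundary point, then its hyperbolic distance near that point is determined, up to a bounded error, by the local shape of the domain. In $\C^n$, $n\ge2$, long analytic discs can run close to the boundary, and the question is more delicate. Given a bounded domain $\Omega$ and open sets $V,U$ with $\overline V\subset U$, one asks whether the \emph{Kobayashi distances} satisfy
\begin{equation}\label{add}
K_\Omega(z,w)\le K_{\Omega\cap U}(z,w)\le K_\Omega(z,w)+C,\qquad z,w\in V\cap\Omega .
\end{equation}
The first inequality always holds.

Building on the work of F. Forstneri\v c and J.-P. Rosay \cite{FR}, J. Liu and H. Wang \cite[Theorem 1.4]{LW} proved \eqref{add} when $D=\Omega\cap U$ is \emph{log-type convex}. This means that $D$ is convex and that, for some $\nu,C>0$,
\begin{equation}\label{log}
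\delta_D(x;v)\le C\,|\log\delta_D(x)|^{-1-\nu}
\end{equation}
for all $x\in D$ and $v\neq0$ (see Section 2 for the notation). F. Bracci, N. Nikolov and P. J. Thomas \cite[Theorem 1.4]{BNT} replaced \eqref{log} by the visibility property, and A. D. Sarkar \cite{S} treated visibility domains that need not be convex. N. Nikolov, A. Y. \"Okten and P. J. Thomas \cite[Section 3]{NOT} observed that, near a point $p$, the \emph{weak Gromov property} suffices: $K_D(x,o)-K_D(x,y)$ should stay bounded above as $x\to p$ and $y\to q\ne p$. See \cite{NO} for a refinement, and \cite{NS,CS} for recent proofs of visibility for strictly and $\C$-strictly convex domains.

All these hypotheses exclude analytic discs in the boundary through the point in question. Our aim is to find out what convexity alone gives. We begin with a definition.

\begin{defn}
Let $D\subset\C^n$ be a bounded convex domain. A point $y\in\partial D$ is a \emph{log-type point} if \eqref{log} holds, with some $\nu,C>0$, for all $x\in D$ near $y$ and all $v\ne0$. A segment $[p,q]\subset\partial D$, $p\ne q$, is \emph{flat} if the complex line through $p,q$ does not meet $D$ and $[p,q]$ contains no log-type point.
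\end{defn}

\begin{thm}\label{A}
Let $\Omega\subset\C^n$ be a bounded domain, and let $V,U$ be open sets with $\overline V\subset U$ and $\Omega\cap U$ convex. If no flat segment of $\Omega\cap U$ joins $\overline V$ to $\partial U$, then \eqref{add} holds for some $C>0$.
\end{thm}

A log-type convex domain has no flat segments, so this contains \cite[Theorem 1.4]{LW}.

\begin{exam}
In $\C^2$ let $U=\{|z_1-\frac12|<\frac14\}$ and $V=\{|z_1-\frac12|<\frac18\}$. Let $\Omega$ be any bounded domain which agrees in $U$ with $\{|z|<1,\ \re z_1<\frac12\}$. The function $z_1$ is constant on flat segments starting in $\overline V$, so Theorem \ref{A} applies. Here the boundary contains a disc centered at $(\frac12,0)$, and the weak Gromov property fails at that point.
\end{exam}

If $\Omega$ is arbitrary outside $U$, some hypothesis is needed for any comparison. For $\Omega=\D^2\cup B_{1/4}((1,\frac12))$ and $U=B_{1/4}((1,0))$, the points $(t,0)$, $t\uparrow1$, stay bounded for $K_\Omega$ but not for $K_{\Omega\cap U}$. The natural question is therefore whether \eqref{add} holds for every bounded \emph{convex} domain $\Omega$. The answer is no, and the next three theorems give the optimal substitute. The first has no assumption on the type, the smoothness or the visibility of the boundary.

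\begin{thm}\label{B}
Let $\Omega\subset\C^2$ be a bounded convex domain, $U$ a convex open set, and $V$ an open set with $\overline V\subset U$. Then there is $C>0$ such that
$$K_{\Omega\cap U}(z,w)\le 2K_\Omega(z,w)+C,\qquad z,w\in V\cap\Omega .$$
\end{thm}

\begin{thm}\label{C}
For every $n\ge2$ there are a bounded convex domain $\Omega\subset\C^n$ with $C^\infty$ boundary and a segment $S\subset\partial\Omega$ such that $\partial\Omega$ is strongly convex outside $S$ and the following holds. For any distinct $p,q\in S$ there are $a_j,b_j\to p$ with $K_\Omega(a_j,b_j)\to\infty$ and
$$\liminf_{j\to\infty}\frac{K_{\Omega\cap U}(a_j,b_j)}{K_\Omega(a_j,b_j)}\ge2$$
for every convex open neighborhood $U$ of $p$ with $q\notin\overline U$.
\end{thm}

So the factor $2$ cannot be lowered. The example also shows that Theorem \ref{A} cannot allow even one flat segment to cross $\partial U$: for this domain \eqref{add} holds near $p$ if $S\subset U$, and fails if $S\not\subset\overline U$.

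\begin{thm}\label{D}
Let $N\ge2$ be an integer.

(1) Let $\Omega\subset B_R(p)\subset\C^n$ be a convex domain with $p\in\partial\Omega$, and let $R<Nr$. Then $K_{\Omega\cap B_r(p)}(z,w)\le NK_\Omega(z,w)$ for all $z,w\in\Omega$ near $p$.

(2) If $n\ge3$, the factor $N$ in this inequality cannot be replaced by a smaller number, even if an additive constant is allowed and $\partial\Omega$ is smooth and strongly convex outside one segment.
\end{thm}

Consequently, the least $\lambda$ for which an estimate $K_{\Omega\cap U}\le\lambda K_\Omega+C(\Omega,U,V)$ holds on $V\cap\Omega$ for all bounded convex $\Omega,U\subset\C^n$ is
$$\lambda=1\quad(n=1),\qquad\lambda=2\quad(n=2),\qquad\lambda=\infty\quad(n\ge3).$$
The loss comes only from geodesics that leave $V$. For all other pairs of points, \eqref{add} holds in every bounded convex domain (Proposition \ref{stay}).

Theorem \ref{A} also improves the extension result \cite[Corollary 1.5 and Remark 4.3]{LW} for locally convex targets. We write $\mathcal C(f,\xi)$ for the cluster set of $f$ at $\xi$.

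\begin{cor}\label{E}
Let $f:\Omega_1\to\Omega_2$ be a roughly isometric embedding of bounded domains. Let $U_1,U_2$ be open sets with $\Omega_i\cap U_i$ convex. Suppose that $\xi\in\partial\Omega_1\cap U_1$ is a Dini-smooth point which no flat segment joins to $\partial U_1$, and that $\zeta\in\partial\Omega_2\cap U_2$ lies on no flat segment. If $\zeta\in\mathcal C(f,\xi)$, then $f(x)\to\zeta$ as $x\to\xi$.
\end{cor}

\section{Preliminaries}

\subsection{Notations}\

(1) $|z|$ is the Euclidean norm, $B_r(z)$ the open Euclidean ball, $[z,w]$ the closed segment and $\D$ the unit disc.

(2) For $x\in\Omega$ and $v\ne0$ we put
$$\delta_\Omega(x)=\dist(x,\partial\Omega),\qquad\delta_\Omega(x;v)=\dist\big(x,\partial\Omega\cap(x+\C v)\big).$$

(3) For $X\subset\Omega$ we put $\Omega(X,r)=\{x\in\Omega:\dist(x,X)<r\}$.

\subsection{The Kobayashi metric}\

The infinitesimal Kobayashi metric is
$$k_\Omega(x;v)=\inf\{|\alpha|:\varphi\in\operatorname{Hol}(\D,\Omega),\ \varphi(0)=x,\ \alpha\varphi'(0)=v\}.$$
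By a theorem of H. L. Royden \cite{R}, $K_\Omega(x,y)$ is the infimum of the $k_\Omega$-lengths of piecewise $C^1$ curves from $x$ to $y$. We have $K_\D(0,t)=\artanh t$ for $0\le t<1$, and we use three standard consequences. First, if $u$ is holomorphic on $\Omega$ and $\re u>0$, then
\begin{equation}\label{half}
K_\Omega(x,y)\ge\frac12\left|\log\frac{|u(x)|}{|u(y)|}\right|.
\end{equation}
Second, the metric of a strip of half-width $h$ has density at least $\pi/(4h)$, with equality on the middle line. Third, let $\Delta$ be the Kobayashi ball with center $a$ and radius $M$ in a disc or a strip. If $b$ is at distance $t\le M-1$ from $a$, then
\begin{equation}\label{restr}
K_\Delta(a,b)=\artanh\frac{\tanh t}{\tanh M}=\frac12\log\frac{\sinh(M+t)}{\sinh(M-t)}\le t+\frac12 .
\end{equation}

\subsection{Convex domains}\

Let $\Omega$ be a bounded convex domain. For $x\in\Omega$ put $\|v\|_x=|v|/\delta_\Omega(x;v)$ and $\|0\|_x=0$. This is a complex norm, being the Minkowski functional of the balanced convex set $\{v:x+\overline\D v\subset\Omega\}$. It is well known that
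\begin{equation}\label{norm}
\tfrac12\|v\|_x\le k_\Omega(x;v)\le\|v\|_x\le|v|/\delta_\Omega(x).
\end{equation}

\begin{proposition}[{\cite[Proposition 2.3]{M}}]\label{mercer}
For each $o\in\Omega$ there are $\alpha,\beta>0$ such that $K_\Omega(x,o)\le\alpha+\beta\log(1/\delta_\Omega(x))$ for all $x\in\Omega$.
\end{proposition}

\begin{thm}[{Lempert \cite{L}; see \cite[Chapter 11]{JP}}]
Any two points of $\Omega$ lie on a \emph{complex geodesic}, that is, a holomorphic isometric embedding of $(\D,K_\D)$. Moreover
$$\tanh K_\Omega(z,x)=\sup\{|f(x)|:f\in\operatorname{Hol}(\Omega,\D),\ f(z)=0\}.$$
\end{thm}

It follows that $\tanh K_\Omega(z,\cdot)$ is plurisubharmonic. Taking convex combinations of discs, one also sees that closed Kobayashi balls are convex. By a \emph{geodesic} we always mean the image of a hyperbolic segment under a complex geodesic, parametrized with unit speed.

\section{Localization of the Kobayashi distance}

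By convexity of balls, an upper bound for $K_\Omega(z,\cdot)$ passes from two points to the segment between them. Plurisubharmonicity carries the bound off the segment, in the imaginary direction. Both Theorem \ref{A} and Theorem \ref{B} rest on this.

\begin{lemma}\label{halfdisc}
Let $\Omega$ be a bounded convex domain and $z\in\Omega$. Suppose that $g+\zeta b\in\Omega$ whenever $|\zeta|\le1$ and $\im\zeta\ge0$, and that $K_\Omega(z,g+tb)\le T$ for $t\in[-1,1]$. Then $K_\Omega(z,g+\frac i2b)\le T+1$.
\end{lemma}

\begin{proof}
Put $F(\zeta)=K_\Omega(z,g+\zeta b)$. The function $1-\tanh F=2/(1+e^{2F})$ is positive and superharmonic near the closed half-disc. The harmonic measure of $[-1,1]$ at $i/2$ is $1-\frac4\pi\arctan\frac12>\frac13$. Hence $1+e^{2F(i/2)}\le3(1+e^{2T})$, and so $e^{2F(i/2)}\le5e^{2T}\le e^{2T+2}$.
\end{proof}

\subsection{The additive estimate}\

That geodesics can escape to the boundary only along complex faces was shown for $C^{1,\alpha}$ convex domains by A. Zimmer \cite[Theorem 4.1]{Z} and \"Okten \cite{O}. For results without smoothness see \cite[Proposition 4.1]{BNT} and \cite{NS,CS}; convexity of balls is also the tool in \cite{NS}. We need the following version. The second half of its proof is the Goldilocks argument of G. Bharali and Zimmer \cite{BZ}.

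\begin{lemma}\label{flat}
Let $D$ be a bounded convex domain and $o\in D$. Suppose that $x_j\to p$, $y_j\to q\ne p$ and
$$M_j:=K_D(x_j,o)-K_D(x_j,y_j)\to\infty .$$
Then $[p,q]$ is a flat segment.
\end{lemma}

\begin{proof}
By convexity of balls,
\begin{equation}\label{seg}
K_D(x_j,y)\le K_D(x_j,o)-M_j,\qquad y\in[x_j,y_j].
\end{equation}
Suppose that the complex line through $p,q$ meets $D$. Since $D$ is open, $o'=\frac12(p+q)+\lambda(q-p)\in D$ for some $\lambda\notin\mathbb R$. Choose a small real $\kappa$, with the sign of $\im\lambda$, such that $\kappa$ times the closed upper half-disc lies in the triangle with vertices $\pm\frac12,\lambda$. Put $g_j=\frac12(x_j+y_j)$ and $b_j=\kappa(y_j-x_j)$. For large $j$ the triangle with vertices $x_j$, $y_j$, $g_j+\lambda(y_j-x_j)$ lies in $D$. Lemma \ref{halfdisc} and \eqref{seg} give
$$K_D(x_j,c_j)\le K_D(x_j,o)-M_j+1,\qquad c_j=g_j+\tfrac i2b_j .$$
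Thus $K_D(c_j,o)\to\infty$. But $c_j$ converges to a convex combination of $p,q,o'$ in which $o'$ has positive weight, hence to a point of $D$. This contradiction shows that the line misses $D$. In particular $[p,q]\subset\partial D$.

Now suppose that $y\in[p,q]$ is a log-type point. Such points form an open subset of $\partial D$, so we may assume $y\ne p$. Choose $0<\epsilon<\min\{1,|y-p|\}$ such that \eqref{log} holds in $D\cap B_\epsilon(y)$. Take $y_j'\in[x_j,y_j]$ with $y_j'\to y$, and a geodesic $\sigma_j$ from $\sigma_j(0)=y_j'$ to $x_j$. By \eqref{seg},
$$K_D(\sigma_j(t),o)\ge K_D(x_j,o)-\big(K_D(x_j,y_j')-t\big)\ge M_j+t .$$
As long as $\sigma_j(t)\in B_\epsilon(y)$, it follows from \eqref{norm}, \eqref{log} and Proposition \ref{mercer} that
$$|\sigma_j'(t)|\le2\delta_D(\sigma_j(t);\sigma_j'(t))\le2C\beta^{1+\nu}(M_j-\alpha+t)^{-1-\nu}.$$
The integral of the right side over $t\ge0$ tends to $0$. So $\sigma_j$ stays in $B_\epsilon(y)$ for large $j$, which contradicts $x_j\to p$.
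\end{proof}

The next lemma follows the scheme of \cite{BNT,S,NOT}: one integrates a form of Royden's localization lemma along a curve.

\begin{lemma}\label{length}
Let $\Omega$ be a domain of diameter $R<\infty$, and let $U$ be open with $D=\Omega\cap U$ a proper subdomain. For $0<\tau<R$ put $E_\tau=\{x\in D:\dist(x,\C^n\setminus U)<\tau\}$ and $d(x)=K_D(x,E_\tau)$. Then
$$K_\Omega(z,w)\ge\min\{K_D(z,w),\,d(z)+d(w)\}-2R/\tau,\qquad z,w\in D.$$
\end{lemma}

\begin{proof}
Put $A=2R/\tau$. Let $\varphi\in\operatorname{Hol}(\D,\Omega)$ with $\varphi(0)=x\in D$, and let $\rho\le1$ be maximal with $\varphi(\rho\D)\subset D$. If $\rho<1$, then $\varphi(\zeta_0)\notin U$ for some $\zeta_0$ with $|\zeta_0|=\rho$. Cauchy's estimate gives $|\varphi'|\le R/(1-\rho)$ on $\rho\D$. Hence for $1-\tau(1-\rho)/R<t<1$ we have $\varphi(t\zeta_0)\in E_\tau$, and so $\tanh d(x)\le t$. This yields $1-\rho\le Ae^{-2d(x)}$. Therefore
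\begin{equation}\label{royden}
k_\Omega(x;v)\ge\big(1-Ae^{-2d(x)}\big)k_D(x;v),\qquad x\in D.
\end{equation}

Let $\sigma$ be a piecewise $C^1$ curve in $\Omega$ from $z$ to $w$, and put $a=d(z)$, $b=d(w)$. Suppose first that $\sigma$ lies in $D$ and has $k_D$-length $\ell\le a+b$. At $k_D$-arclength $s$ from $z$ we have $d\ge\max\{a-s,\,b-\ell+s\}\ge|a-s|$. By \eqref{royden}, the $k_\Omega$-length of $\sigma$ is at least $\ell-A\ge K_D(z,w)-A$.

Otherwise $\sigma$ has non-overlapping initial and final arcs in $D$ of $k_D$-lengths $a$ and $b$, because it cannot leave or enter $D$ without meeting $E_\tau$. On the initial arc $d\ge a-s$, so its $k_\Omega$-length is at least $a-A/2$. Likewise the final arc has $k_\Omega$-length at least $b-A/2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{A}]
We may assume that $D=\Omega\cap U$ is neither empty nor all of $\Omega$. Fix $o\in D$. We claim that there are $\tau,M>0$ with
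$$K_D(x,y)\ge K_D(x,o)-M,\qquad x\in V\cap\Omega,\ y\in E_\tau .$$
If not, we find $x_j\to p\in\overline V$ and $y_j\to q\in\partial U$ as in Lemma \ref{flat}, and $[p,q]$ is flat, contrary to the hypothesis. Hence $d(z)+d(w)\ge K_D(z,w)-2M$ for $z,w\in V\cap\Omega$, and Lemma \ref{length} completes the proof.
\end{proof}

\subsection{Convex domains in $\C^2$}\

In this subsection $\Omega\subset\C^2$ is a convex domain with $\diam\Omega\le1$ which contains a ball $B_{3\rho}(o_0)$. In particular $\rho\le\frac16$. Given $z,w\in\Omega$, we consider the convex sets
$$W_T=\{x\in\Omega:K_\Omega(z,x)\le T,\ K_\Omega(w,x)\le T\}.$$
The plan is to shrink $\Omega$ once towards $z$ and once towards $w$, and to join the two resulting paths by a short bridge.

\begin{lemma}\label{bridge}
Let $0<s<\frac14$, $G=\Omega([z,w],3s)$, $m,c\in W_T$ and $\beta\in[-s,s]$. Then
$$K_G(z,w)\le2T+s^{-1}\|w-z+\beta(m-z)\|_c .$$
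\end{lemma}

\begin{proof}
Put $s_1=s-\beta(1-2s)\in(0,2s)$ and
$$z'=sc+s_1m+(1-s-s_1)z,\qquad w'=sc+sm+(1-2s)w .$$
The homothety with center $z$ and ratio $s+s_1$ maps $\Omega$ into $G$, and it maps a point of $[c,m]\subset W_T$ to $z'$. So $K_G(z,z')\le T$. Similarly $K_G(w,w')\le T$.

Each $x\in[z',w']$ has the form $sc+s'm+(1-s-s')y$ with $0<s'<2s$ and $y\in[z,w]$. Thus $\xi\mapsto x+s(\xi-c)$ maps $\Omega$ into $G$, and $k_G(x;\cdot)\le s^{-1}\|\cdot\|_c$. It remains to note that $w'-z'=(1-2s)\big(w-z+\beta(m-z)\big)$.
\end{proof}

The next lemma supplies the point $c$. It is the only place where $n=2$ is used.

\begin{lemma}\label{triangle}
Suppose that $z,w,m\in W_T$. Put $u=w-z$, $v=m-z$ and $A=8/\rho^2$. Then there are $c\in W_{T+1}$ and $\lambda,\mu\in\overline\D$ such that:

(i) one of $\lambda,\mu$ has modulus $1$ and imaginary part of absolute value at least $\rho/2$;

(ii) $|\lambda u+\mu v|\le A\,\delta_\Omega(c)$;

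(iii) the vectors $a=(\re\lambda)u+(\re\mu)v$ and $b=(\im\lambda)u+(\im\mu)v$ satisfy $\|a\|_c,\|b\|_c\le2A$.
\end{lemma}

\begin{proof}
Let $g=(z+w+m)/3$. Choose $o_1$ with $|o_1-o_0|=\rho$ and $|o_1-g|\ge\rho$. Three vectors in $\C^2$ are linearly dependent, so $\lambda u+\mu v=\kappa(o_1-g)$ with $(\lambda,\mu)\ne(0,0)$. We normalize so that $\max\{|\lambda|,|\mu|\}=1$ and $\kappa\ge0$.

For every real $\phi$, one of $|\sin(\phi\pm\rho)|$ is at least $\sin\rho\ge\rho/2$. So (i) holds after we multiply both $\lambda$ and $\mu$ by $e^{\pm i\rho}$, with a suitable sign. Putting $o=g+e^{\pm i\rho}(o_1-g)$, we now have $|o-o_1|\le\rho$ and
$$a+ib=\lambda u+\mu v=\kappa(o-g),\qquad B_\rho(o)\subset\Omega,\qquad|a+ib|\le\kappa\le2/\rho .$$

Let $\zeta=x+iy$ with $|\zeta|\le\rho/4$ and $y\ge0$. Then $0\le y\kappa\le\frac12$, and $ib=\kappa(o-g)-a$ gives
\begin{equation}\label{tetra}
g+\zeta b=(1-y\kappa)g'+y\kappa\,o,\qquad g'=g+\frac{xb-ya}{1-y\kappa}.
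\end{equation}
The vector $g'-g$ is a real combination of $u,v$ with coefficients of absolute value at most $2|\zeta|\le\frac1{12}$. Hence $g'$ lies in the triangle with vertices $z,w,m$, and so in $W_T$. Thus $g+\zeta b\in\Omega$, and $g+\zeta b\in W_T$ for real $\zeta$. By Lemma \ref{halfdisc}, $c=g+i\rho b/8$ belongs to $W_{T+1}$.

From \eqref{tetra} with $y=\rho/8$ we get $\delta_\Omega(c)\ge\kappa\rho^2/8$. This proves (ii) and gives $\|a+ib\|_c\le A$. The half-disc contains the disc $|\zeta-i\rho/8|<\rho/8$, so $\|b\|_c\le8/\rho\le A$. This proves (iii).
\end{proof}

We now prove Theorem \ref{B} in a uniform form.

\begin{thm}\label{uniform}
For $0<s<\frac14$ there is a constant $C$, depending only on $\rho$ and $s$, such that
$$K_{\Omega([z,w],4s)}(z,w)\le2K_\Omega(z,w)+C,\qquad z,w\in\Omega .$$
\end{thm}

\begin{proof}
Put $T=K_\Omega(z,w)$, $u=w-z$, $\eta=\rho s^2/4$ and $G=\Omega([z,w],3s)$. Let $\varphi$ be a complex geodesic with $\varphi(-\tanh\frac T2)=z$ and $\varphi(\tanh\frac T2)=w$, and let $\sigma:[0,T]\to\Omega$ be the corresponding geodesic. There are three cases.

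\medskip
(a) $|u|\le\eta$. Let $\Delta\subset\D$ be the Kobayashi ball with center $0$ and radius $\frac T2+1$. If $\varphi(\Delta)\subset B_s(z)$, then $K_G(z,w)\le T+1$ by \eqref{restr}. Otherwise there is $m\in\varphi(\Delta)\subset W_{T+1}$ with $|m-z|\ge s$. Put $v=m-z$, and take $c\in W_{T+2}$, $\lambda$ and $\mu$ from Lemma \ref{triangle}.

If $|\lambda u+\mu v|\ge\eta$, then $\|u\|_c\le A$ by (ii), and we put $\beta=0$. If not, then $|\mu|s\le2\eta$, that is, $|\mu|\le\rho s/2<1$. By (i), $|\im\lambda|\ge\rho/2$. So $\beta=\im\mu/\im\lambda$ lies in $[-s,s]$, and $\|u+\beta v\|_c\le4A/\rho$ by (iii). Either way, Lemma \ref{bridge} gives
\begin{equation}\label{near}
K_G(z,w)\le2T+C_1,\qquad C_1=4+\frac{4A}{\rho s}.
\end{equation}

(b) $|u|>\eta$, and some point $m$ of $\sigma$ is at distance at least $\eta/4$ from the real line through $z,w$. Apply Lemma \ref{triangle} to $z,w,m\in W_T$. The parallelogram spanned by $u$ and $v=m-z$ has area at least $\eta^2/4$ and sides of length at most $1$. Hence $|xu+yv|\ge\frac14\eta^2\max\{|x|,|y|\}$ for real $x,y$. By (i), $|b|\ge\gamma:=\rho\eta^2/8$.

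If $|a+ib|\ge\gamma/2$, then $\|u\|_c\le2A/\gamma$ by (ii). If not, then for real $x,y$,
$$|xa+yb|=|(y-ix)b+x(a+ib)|\ge\tfrac12\gamma\sqrt{x^2+y^2}.$$
So $a,b$ form a basis of the real plane spanned by $u,v$, and $u=xa+yb$ with $|x|,|y|\le2/\gamma$. By (iii), $\|u\|_c\le8A/\gamma$. Either way, Lemma \ref{bridge} with $\beta=0$ gives $K_G(z,w)\le2T+2+8A/(\gamma s)$.

\medskip
(c) $|u|>\eta$, and $\sigma$ stays within $\eta/4$ of the real line through $z,w$. Let $N=\lceil2/\eta\rceil$. Choose $0=t_0<\dots<t_N=T$ such that the orthogonal projection of $\sigma(t_j)$ to the line is $z+ju/N$. Then $|\sigma(t_j)-\sigma(t_{j-1})|\le\eta$, and the segment between these two points lies within $\eta/4<s$ of $[z,w]$. Applying \eqref{near} to each pair and adding, we obtain $K_{\Omega([z,w],4s)}(z,w)\le2T+NC_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{B}]
After a dilation, $\diam\Omega\le1$. The convex hull of $\overline V\cap\overline\Omega$ is a compact subset of $U$. So for small $s$ we have $\Omega([z,w],4s)\subset\Omega\cap U$ for all $z,w\in V\cap\Omega$. Now apply Theorem \ref{uniform}.
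\end{proof}

\subsection{Convex domains in $\C^n$}\

\begin{lemma}\label{Nfold}
Let $G\subset\Omega$ be convex domains, $z,w\in G$ and $N\ge2$ an integer. If $(1-\frac1N)[z,w]+\frac1N\Omega\subset G$, then $K_G(z,w)\le NK_\Omega(z,w)$.
\end{lemma}

\begin{proof}
For $0\le j<N$ the map $H_j(x)=\big((N-1-j)z+jw+x\big)/N$ sends $\Omega$ into $G$. So $K_G(H_j(z),H_j(w))\le K_\Omega(z,w)$. Now use $H_0(z)=z$, $H_j(w)=H_{j+1}(z)$ and $H_{N-1}(w)=w$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{D}(1)]
The lemma applies to $G=\Omega\cap B_r(p)$ whenever $z,w\in\Omega\cap B_{r-R/N}(p)$.
\end{proof}

\begin{proposition}\label{stay}
Let $\Omega\subset\C^n$ be a bounded convex domain, $U$ a convex open set and $\overline V\subset U$. There is $C>0$ such that \eqref{add} holds for all $z,w$ that are joined by a geodesic of $\Omega$ lying in $V$.
\end{proposition}

\begin{proof}
Assume $\diam\Omega\le1$. Let $X$ be the convex hull of $V\cap\Omega$, and choose an integer $N\ge2$ with $G=\Omega(X,2/N)\subset U$. By Lemma \ref{Nfold}, $K_G\le NK_\Omega$ on $X\times X$. So we may assume $T=K_\Omega(z,w)>N$.

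We parametrize the complex geodesic by the strip $\Sigma=\{|\im\zeta|<\pi/4\}$, so that $\varphi(0)=z$, $\varphi(T)=w$ and $\varphi([0,T])\subset X$. Consider the average
$$\psi(\zeta)=\frac1N\int_0^N\varphi(\zeta+t)\,dt .$$
It maps $\Sigma$ into $\Omega$ and $I=[0,T-N]$ into $X$, and $|\psi'(\zeta)|=|\varphi(\zeta+N)-\varphi(\zeta)|/N\le1/N$. The Kobayashi ball of $\Sigma$ of radius $\frac12(T-N)+1$ about the midpoint of $I$ lies within Euclidean distance less than $2$ of $I$. Hence $\psi$ maps it into $G$, and $K_G(\psi(0),\psi(T-N))\le T-N+1$ by \eqref{restr}. By convexity of balls, $K_\Omega(z,\psi(0))\le N$ and $K_\Omega(\psi(T-N),w)\le N$. Therefore $K_G(z,w)\le T+2N^2$.
\end{proof}

\section{Examples}

Both examples come from one construction, which places a sequence of prescribed convex models in the boundary of a smooth domain. We write $z=(z_1,z')$.

\begin{lemma}\label{implant}
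Let $S=\{0\}\times S'$ be a segment in $\{z_1=0,\ \re z_2=0\}$, and let $\mathcal O$ be a bounded open neighborhood of $S$. For $j\ge1$ let $\eta_j>0$, let $g_j:\C^{n-1}\to[0,\infty)$ be convex, and let $E_j\subset\{z':\re z_2>0\}$ be compact, with $\max_{E_j}\dist(\cdot,S')\to0$.

Then there is a convex domain $\Omega\subset\mathcal O$ whose boundary is $C^\infty$, contains $S$, and is strongly convex outside $S$, with the following property. For infinitely many $j$ there is a complex affine function $h_j=z_1/\tau_j-\ell_j(z_2)$ such that
\begin{equation}\label{sandwich}
\{z'\in E_j,\ |h_j|\le3,\ \re h_j>g_j(z')+\eta_j\}\subset\Omega\subset\{\re h_j>g_j(z')\},
\end{equation}
and $|z_1|\le1/j$ whenever $|h_j|\le3$ and $|z_2|\le j$.
\end{lemma}

\begin{proof}
Put $\ell_j(z_2)=\Lambda_j(z_2-\frac12\min_{E_j}\re z_2)$, with $\Lambda_j>0$ so large that $g_j+\re\ell_j<0$ on $S'$. Note that $\re\ell_j>0$ on $E_j$. Mollify $\max\{0,g_j+\re\ell_j\}$ with an even kernel of small support. We get a smooth convex function $f_j(z')$ which vanishes near $S'$ and satisfies
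$$f_j\ge\max\{0,g_j+\re\ell_j\}\ \text{ on }\C^{n-1},\qquad f_j\le g_j+\re\ell_j+\eta_j/2\ \text{ on }E_j .$$

Choose real ellipsoids $\mathcal E_j=\{q_j\le1\}$, $j\ge0$, with $q_j$ quadratic and strictly convex, which contain $S$ in their interiors and converge to $S$. We may arrange that $\mathcal E_0\subset\mathcal O$ and that $\mathcal E_j\supset\{|z_1|\le1/j\}\times E_j$ for $j\ge1$. Let $\chi$ be a smooth convex function with $\chi=0$ on $(-\infty,1]$ and $\chi'>0$ on $(1,\infty)$. Put $\Phi_0=\chi\circ q_0$ and $\Phi_j=f_j+\chi\circ q_j$. Each $\Phi_j$ is smooth, convex and nonnegative, vanishes near $S$, and has positive definite Hessian outside $\mathcal E_j$.

From now on we keep only the index $0$ and a sparse sequence of large indices. Then $\Phi_i=0$ on $\mathcal E_j$ for $i<j$, and $|z_2|\le j$ on $E_j$. Take $\tau_0$ so large that $\{\tau_0\Phi_0<\re z_1\}\subset\mathcal O$. Then choose the other $\tau_j>0$, one after another, so small that:
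\begin{itemize}
\item $\tau_j\Phi_j$ has $C^j$ norm at most $2^{-j}$ on $B_j(0)$;
\item $\tau_j\Phi_j\le2^{-j}\tau_i\eta_i$ on $\mathcal E_i$ for $0<i<j$;
\item $\tau_j(3+|\ell_j(z_2)|)\le1/j$ for $|z_2|\le j$.
\end{itemize}
The third condition gives the last assertion of the lemma.

Put $\Phi=\sum\tau_j\Phi_j$ and $\Omega=\{\Phi<\re z_1\}\subset\mathcal O$. The function $\Phi$ is smooth and convex, its Hessian is positive definite outside $S$, and $\Phi$ and $d\Phi$ vanish on $S$. So $\Omega$ is a nonempty convex domain with the stated boundary properties. The second inclusion in \eqref{sandwich} follows from $\Phi\ge\tau_jf_j$. A point of the left side of \eqref{sandwich} lies in $\mathcal E_j$, and there
$$\Phi\le\tau_jf_j+\tau_j\eta_j/2\le\tau_j(g_j+\re\ell_j+\eta_j)<\re z_1 .$$
This gives the first inclusion.
\end{proof}

In the first example two almost flat pieces of the boundary lie in complex lines that meet near $q$. Near $q$ one can leave the first piece and approach the second at the same time. Away from $q$ this has to be done one step after the other.

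\begin{proof}[Proof of Theorem \ref{C}]
Write $z''=(z_3,\dots,z_n)$. Apply Lemma \ref{implant} with $S=\{(0,iy,0):0\le y\le1\}$, $\theta=1/j$, $\eta=\eta_j=e^{-j^2}$ and
\begin{gather*}
E_j=\{|\re z_2-2\theta|\le\theta,\ -\theta\le\im z_2\le1+\theta,\ z''=0\},\\
g_j=|\re z_2-2\theta|+|z''| .
\end{gather*}
Let $p=(0,iy_p,0)$ and $q=(0,iy_q,0)$, and let $j$ be a large index given by the lemma. Put
$$\zeta=z_2-2\theta-iy_q,\qquad u_\pm=h_j\pm\zeta .$$
By \eqref{sandwich}, $\re u_\pm>0$ on $\Omega$. The functions $u_\pm$ are affine coordinates on $\{z''=0\}$, and $\Omega$ contains
$$Q=\{z'\in E_j,\ |h_j|\le3,\ \re u_+>\eta,\ \re u_->\eta\}.$$
Define $a_j,b_j\in Q$ by
$$a_j:\ z_2=\tfrac74\theta+iy_p,\ u_+=2\eta;\qquad b_j:\ z_2=\tfrac94\theta+iy_p,\ u_-=2\eta .$$
Define $a_j',b_j'$ in the same way with $y_q$ in place of $y_p$. Then $a_j,b_j\to p$. Since $\re u_-(a_j)=\re u_+(b_j)=2\eta+\theta/2$, we get $K_\Omega(a_j,b_j)\to\infty$ from \eqref{half}.

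In the complex line $\{u_+=2\eta,\ z''=0\}$, with coordinate $\zeta$, the set $Q$ contains the disc of radius $\theta/4$ about each point of $[a_j,a_j']$. Hence $K_\Omega(a_j,a_j')\le4j$, and similarly $K_\Omega(b_j,b_j')\le4j$. In the coordinates $(u_+,u_-)$ we have $a_j'=(2\eta,2\eta+\frac\theta2)$ and $b_j'=(2\eta+\frac\theta2,2\eta)$. The bidisc $\{|u_\pm-\eta-\frac\theta2|<\frac\theta2\}$ lies in $Q$, and the distance between these points in it is
$$\artanh(1-2\eta/\theta)+\artanh(2\eta/\theta)\le\tfrac12j^2+1 .$$
Therefore
\begin{equation}\label{up}
K_\Omega(a_j,b_j)\le\tfrac12j^2+8j+1 .
\end{equation}

Choose $0<\epsilon<1$ with $B_\epsilon(q)\cap U=\emptyset$. At a point of $\Omega$ where both $|u_\pm|<\epsilon/2$, we have $|\zeta|<\epsilon/2$, $|z''|<|h_j|<\epsilon/2$ and $|z_1|\le1/j$. For large $j$ such a point lies in $B_\epsilon(q)$. Now $|u_+|<|u_-|$ at $a_j$, and $|u_+|>|u_-|$ at $b_j$. So every curve from $a_j$ to $b_j$ in $\Omega\cap U$ passes through a point where $|u_+|=|u_-|\ge\epsilon/2$. Apply \eqref{half} to $u_+$ before this point and to $u_-$ after it. We obtain
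$$K_{\Omega\cap U}(a_j,b_j)\ge\log\frac{\epsilon}{4\eta}=j^2+\log\frac\epsilon4 .$$
Together with \eqref{up}, this completes the proof.
\end{proof}

In the second example one has to travel along a thin strip whose width is proportional to a third coordinate.

\begin{proof}[Proof of Theorem \ref{D}(2)]
Let $1\le\lambda<N$. Choose $1/N<r<1/\lambda$ and $1<R<Nr$. Apply Lemma \ref{implant} with $S=\{(0,0,iy,0,\dots,0):0\le y\le1\}$, $\mathcal O=B_R(0)$, $\theta=1/j$, $\epsilon=\theta^3$ and $\eta=\eta_j=e^{-j^3}$. Let $E_j$ be given by $z_4=\dots=z_n=0$ and
$$|\re z_2-2\theta|\le\epsilon\im z_3,\quad|\im z_2|\le2\theta,\quad|\re z_3|\le\theta,\quad0\le\im z_3\le1,$$
and let
$$g_j=\epsilon^{-2}\max\{0,\,|\re z_2-2\theta|-\epsilon\im z_3\}.$$
For the indices given by the lemma, $\Omega$ contains the copy $\{h_j=2\eta,\ z'\in E_j\}$ of $E_j$. Let $a_j,b_j$ be its points with $z_2=2\theta\mp i\theta$ and $z_3=i\theta$. They tend to $p=0$.

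We join $a_j$ to $b_j$ inside this copy. Moving $z_3$ from $i\theta$ to $i(1-\theta)$, or back, costs at most $j$, since discs of radius $\theta$ in the $z_3$ direction are available. The slice $z_3=i(1-\theta)$ is the part $|\im z_2|\le2\theta$ of a strip of half-width $\epsilon(1-\theta)$. In the strip, the points $2\theta\mp i\theta$ are at distance $T_0=\pi j^2/(2-2\theta)$. For large $j$ the ball of radius $T_0/2+1$ about their midpoint lies in the slice. By \eqref{restr},
\begin{equation}\label{up2}
K_\Omega(a_j,b_j)\le T_0+1+2j=\frac\pi2j^2+O(j).
\end{equation}

Now let $G=\Omega\cap B_r(0)$ and $T=K_G(a_j,b_j)$. Let $\varphi:\D\to G$ be a complex geodesic with $\varphi(0)=a_j$ and $\varphi(\tanh T)=b_j$. Put $M=\frac12\log\frac1{2\eta}$. On the disc $|\zeta|<\tanh M$ we have $|h_j\circ\varphi|<1$ by \eqref{half}. Hence, by \eqref{sandwich}, the second component of $\varphi$ satisfies $|\re\varphi_2-2\theta|<\epsilon(r+\epsilon)$ there. If $T\le M-1$, then \eqref{restr} gives $\pi j^2/(2r+2\epsilon)\le T+\frac12$. Since $M\sim j^3/2$, in either case
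$$K_G(a_j,b_j)\ge\frac{\pi}{2r}j^2-O(1).$$
The same argument with $R$ in place of $r$ shows that $K_\Omega(a_j,b_j)\to\infty$. By \eqref{up2}, $\liminf K_G(a_j,b_j)/K_\Omega(a_j,b_j)\ge1/r>\lambda$, which completes the proof.
\end{proof}

\section{Application}

Recall that $f:\Omega_1\to\Omega_2$ is a \emph{roughly isometric embedding} if the difference $K_{\Omega_2}(f(x),f(y))-K_{\Omega_1}(x,y)$ is bounded. We need the following estimate of Nikolov and L. Andreev.

\begin{lemma}[{\cite[Theorem 7]{NA}}]\label{dini}
If $\xi$ is a Dini-smooth boundary point of a domain $\Omega$, then for all $x,y\in\Omega$ near $\xi$,
$$K_\Omega(x,y)\le\log\Big(1+\frac{2|x-y|}{\sqrt{\delta_\Omega(x)\delta_\Omega(y)}}\Big).$$
\end{lemma}

\begin{proof}[Proof of Corollary \ref{E}]
A nondegenerate limit of flat segments is flat. So Theorem \ref{A} applies to sufficiently small balls $V_1$ about $\xi$ and $V_2$ about $\zeta$. Fix $o_i\in V_i\cap\Omega_i$ and put
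$$H_i(x,y)=K_{\Omega_i}(x,o_i)-K_{\Omega_i}(x,y).$$
Then $H_2(f(x),f(y))-H_1(x,y)$ is bounded.

We claim that if $H_2(a_j,b_j)\to\infty$ and one of the sequences $a_j,b_j$ tends to $\zeta$, then so does the other. Suppose not. Join $a_j$ to $b_j$ by a curve of length at most $K_{\Omega_2}(a_j,b_j)+1$. Along a subsequence, these curves meet a fixed sphere $\partial B_\epsilon(\zeta)\subset V_2$ at points $v_j$, which we may assume to converge. By the triangle inequality, both $H_2(a_j,v_j)$ and $H_2(v_j,b_j)$ are at least $H_2(a_j,b_j)-1$. One of these two pairs lies in $V_2$. For that pair, Theorem \ref{A} and Lemma \ref{flat} give a flat segment with endpoint $\zeta$. This contradiction proves the claim.

Now let $x_j\to\xi$ with $f(x_j)\to\zeta$, and let $x_j'\to\xi$ be arbitrary. Put $t_j=\max\{|x_j-\xi|,|x_j'-\xi|\}$, and let $y_j$ be the point at distance $t_j$ from $\xi$ on the inner normal. For large $j$ we have $\delta_{\Omega_1}(y_j)\ge t_j/2$. So for $x\in\{x_j,x_j'\}$, Lemma \ref{dini} gives
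$$K_{\Omega_1}(x,y_j)\le\frac12\log\frac{t_j}{\delta_{\Omega_1}(x)}+2 .$$
On the other hand, apply \eqref{half} in $\Omega_1\cap U_1$ to the supporting half-space at a boundary point nearest to $x$. With Theorem \ref{A} this gives
$$K_{\Omega_1}(x,o_1)\ge\frac12\log\frac1{\delta_{\Omega_1}(x)}-C .$$
Hence $H_1(x_j,y_j)\to\infty$ and $H_1(x_j',y_j)\to\infty$. By the claim, first $f(y_j)\to\zeta$, and then $f(x_j')\to\zeta$.
\end{proof}

\end{document}
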